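\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\poly}{poly}

\title{Elementary Proofs for the $\ell_p$-Subspace Sketch Problem\\ in Small Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ell_p$-subspace sketch of an $n\times d$ matrix $A$ is a data structure that returns $(1\pm\eps)\norm{Ax}_p^p$ for every $x\in\R^d$. Li, Lin and Woodruff (SODA 2023) determined its size for constant $d$: it needs $\Omega\big(\eps^{-\frac{2(d-1)}{d+2p}}\big)$ bits unless $p$ is an even integer, and $\tilde O\big(\eps^{-\frac{2(d-1)}{d+2p}}\big)$ words suffice when $p$ is an integer. Their lower bound rests on spherical harmonics, and their upper bound on partitions with low crossing number.

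We give short proofs of both bounds. The lower bound follows from Taylor's theorem and the Cauchy--Schwarz inequality, and uses the hypothesis on $p$ only to say that $|t|^p$ is not a polynomial. The data structure consists of two random samples of rows and a table of polynomials. One more lemma gives a weighted subset of the rows, as in the original theorem. Our hard instance also yields the tight lower bound for point queries to support vector machines (SVMs).
\end{abstract}

\section{Introduction}

How much must be remembered about a tall matrix $A$ in order to estimate $\norm{Ax}_p$ for a vector $x$ that is revealed later? The following definition makes the question precise.

\begin{definition}
Let $A$ be an $n\times d$ matrix with $O(\log(nd))$-bit entries. An $\ell_p$-subspace sketch of $A$ with accuracy $\eps$ is a randomized data structure $Q$ such that, with constant probability, $Q(x)=(1\pm\eps)\norm{Ax}_p^p$ holds for all $x\in\R^d$ at once.
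\end{definition}

For even $p$ one can store the polynomial $\norm{Ax}_p^p$ exactly. For other $p$, Li, Wang and Woodruff~\cite{LWW21} showed that about $\eps^{-2}$ bits are needed already when $d=\Theta(\log(1/\eps))$. Constant dimension, the relevant case for the SVM problem of Andoni et al.~\cite{ABL20}, behaves differently. There Li, Lin and Woodruff~\cite{LLW23} proved that the correct exponent of $1/\eps$ is $\frac{2(d-1)}{d+2p}$.

Both halves of their proof build on the theory of zonoids. The lower bound strengthens an argument of Bourgain, Lindenstrauss and Milman~\cite{BLM89}. It finds the asymptotics of the spherical harmonic coefficients of $|t|^p$, estimates sums of Poisson kernels over separated points, and applies the result to a large family of sets with small intersections. The upper bound extends an argument of Matou\v{s}ek~\cite{Mat96}. It repeatedly partitions the rows into small groups, few of which are crossed by any hyperplane, and thins each group while preserving its moments.

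The same exponent arises for shallow neural networks with activation $\max\{0,t\}^p$, where $p$ is an integer. Siegel and Xu~\cite{SX21} proved the corresponding metric entropy lower bound through a Gram matrix of ridge functions in a weighted $L_2$ space. Another route goes through a Sobolev embedding obtained by Radon inversion~\cite{MSX24}. Siegel~\cite{Sie23} proved a matching uniform approximation bound by a multiscale discrepancy argument. Most recently, Li~\cite{Li26} removed the logarithms from the upper bound of~\cite{LLW23} and extended it to all real $p\ge1$. He uses polynomial approximation, low-crossing matchings, chaining and a partial colouring theorem.

We show that the bounds of~\cite{LLW23} can be proved with much less. Throughout, $d\ge2$ and $p\ge1$ are constants.

\subsection{Our Results}

We give new proofs of the following two theorems.

\begin{theorem}[\cite{LLW23}]\label{thm:lower}
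If $p\in[1,\infty)\setminus2\Z$, then an $\ell_p$-subspace sketch needs $\Omega\big(\eps^{-\frac{2(d-1)}{d+2p}}\big)$ bits in the worst case.
\end{theorem}

\begin{theorem}[\cite{LLW23}]\label{thm:upper}
If $p$ is a positive integer, then an $\ell_p$-subspace sketch of $\tilde O\big(\eps^{-\frac{2(d-1)}{d+2p}}\big)$ words can be computed in randomized polynomial time. It can be taken to be a subset of the rows of $A$ with positive weights.
\end{theorem}

The affine and SVM lower bounds of~\cite{LLW23} follow from the same hard instance (Section~\ref{sec:svm}). We do not revisit the streaming algorithms of~\cite{LLW23} or the sharper upper bounds of~\cite{Sie23,Li26}. Remark~\ref{rem:logs} compares the logarithmic factors hidden in Theorem~\ref{thm:upper}.

\subsection{Our Techniques}

Both proofs use a resolution parameter $K$. The size is about $K^{d-1}$ and the accuracy is about $K^{-p-d/2}$.

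\subsubsection{Lower Bound}

Write rows as $(z,t)\in\R^{d-1}\times\R$ and queries as $(u,1)$. We build one signed density on rows, independent of $\eps$, whose response to the query $(u,1)$ is $1$ at $u=0$ and decays quickly. Shearing the density translates the response. A sum of $K^{d-1}$ sheared copies with random signs therefore stores $K^{d-1}$ bits, each readable by one query. All copies lie in a box of volume $O(K)$, so they largely cancel and leave total mass $O(K^{d/2})$. A unit of mass contributes $O(K^p)$ to a query, so a relative error of order $K^{-p-d/2}$ leaves every bit readable.

The closest earlier argument is that of Siegel and Xu~\cite{SX21}, who build on Makovoz~\cite{Mak96}. They too use vanishing moments to make different directions interact weakly. Finite differences play a similar role in~\cite{CMS95}, and reading random signs by single queries is the strategy of~\cite{LWW21}. Three choices shorten the proof here.
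\begin{itemize}
\item The profile of the density is $|t|^p$ minus its projection onto low-degree polynomials. This handles every admissible $p$ without computing an integral.
\item Shears replace rotations, so the interaction of two copies depends only on a difference of lattice points.
\item Densities are tested directly against queries, so no Gram matrix, packing or code is needed.
\end{itemize}

\subsubsection{Upper Bound}

We group the queries instead of the rows. The hyperplanes of $K$ random rows, together with a grid, split the queries into $O(K^{d-1})$ classes. For each class we freeze the signs of all inner products at a representative, which turns $\norm{Ax}_p^p$ into a polynomial. For a given query, about a $1/K$ fraction of the frozen signs are wrong, and each wrong sign costs $O(K^{-p})$. The remainder thus has variance about $K^{-2p-1}$, and a second sample of $K^{d-1}$ rows estimates it well enough.

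Nets of queries of this kind appear in~\cite[Lemma~6]{Mat96}, and Siegel~\cite{Sie23} expands in polynomials around such nets at many scales. Our net comes from the classical sampling argument of Dudley~\cite{Dud78}. Moments and samples are also combined in~\cite{LLW23}, over a fixed partition of the rows, which gives a weaker exponent. What we add is that a single scale of query classes gives the optimal exponent with independent sampling.

To obtain a subset of the rows, we perturb the weights subject to linear constraints, as Li~\cite{Li26} does. The perturbation is Rothvoss's projection of a Gaussian vector~\cite{Rot17}. We analyze it in a few lines with a divergence formula known in statistics~\cite{MW00}.

\section{Preliminaries}

\paragraph{Notation.} Implicit constants depend only on $d$ and $p$, and $\tilde O(\cdot)$ hides powers of $\log(1/\eps)$. We assume that $\eps$ is below a suitable constant. A word has $O(\log(n/\eps))$ bits, and the sign of $0$ is $+1$. The facts below are used only for the upper bound.

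\paragraph{Sign Patterns.} Any $m\ge1$ affine functions on $\R^{d-1}$ have $O(m^{d-1})$ sign patterns~\cite[Section~6.1]{Mat02}.

\paragraph{Concentration.} Let $Z$ satisfy $|Z|\le B$ and $\E Z^2\le v$. By Bernstein's inequality, the mean of $N$ independent copies of $Z$ is within $O(\sqrt{vt/N}+Bt/N)$ of $\E Z$ with probability at least $1-2e^{-t}$. If $g$ is a standard Gaussian vector and $\varphi$ is $1$-Lipschitz, then $\Pr[|\varphi(g)-\E\varphi(g)|>t]\le2e^{-t^2/2}$. See~\cite{BLM13} for both inequalities. Integration by parts gives $\E g_i\varphi(g)=\E\partial_i\varphi(g)$.

\paragraph{Change of Basis.} If $A$ has rank $d$, one can compute in polynomial time an invertible $T$ such that $\norm{ATx}_p=\Theta(\norm{x}_2)$ for all $x$. This is an algorithmic form of John's theorem~\cite{DDH09}.

\section{$\ell_p$-Subspace Sketch Lower Bound}\label{sec:lower}

Let $p\in[1,\infty)\setminus2\Z$. For $u\in\R^{d-1}$ put $x_u=(u,1)$. For a bounded, compactly supported function $f$ of $y=(z,t)\in\R^{d-1}\times\R$, define its response
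\[
F_f(u)=\int f(y)\,|\inner{x_u,y}|^p\,dy=\iint f(z,t)\,|\inner{u,z}+t|^p\,dz\,dt .
\]
The first lemma gives a function whose response has a peak at the origin.

\begin{lemma}\label{lem:peak}
There is a bounded function $f$ supported in $[1,2]^{d-1}\times[-1,1]$ such that $F_f(0)=1$ and $|F_f(u)|=O(\norm{u}_2^{-d})$ whenever $\norm{u}_2\ge1$.
\end{lemma}

\begin{proof}
Let $m=\lceil p\rceil+d$. In $L_2[-1,1]$, let $h$ be $|t|^p$ minus its orthogonal projection onto the polynomials of degree less than $m$. Since $|t|^p$ is not a polynomial, $\int h(t)|t|^p\,dt=\norm{h}_2^2>0$. Rescale $h$ so that this integral is $1$, and extend it by zero. Let $\psi$ be a smooth probability density supported in $[1,2]^{d-1}$, and put $f(z,t)=\psi(z)h(t)$. Then $F_f(0)=1$.

For $\norm{u}_2\ge1$ we have $F_f(u)=\int_{-1}^1h(t)G(t)\,dt$, where, by a translation of $z$,
\[
G(t)=\int\psi(z)\,|\inner{u,z}+t|^p\,dz=\int\psi\Big(z-\frac{tu}{\norm{u}_2^2}\Big)\,|\inner{u,z}|^p\,dz .
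\]
For $|t|\le1$ the last integrand is supported in a fixed ball, on which $|\inner{u,z}|^p=O(\norm{u}_2^p)$. Each derivative in $t$ falls on $\psi$ and contributes a factor $1/\norm{u}_2$. Hence $|G^{(m)}|=O(\norm{u}_2^{p-m})=O(\norm{u}_2^{-d})$ on $[-1,1]$. By Taylor's theorem, $G$ is within $O(\norm{u}_2^{-d})$ of a polynomial of degree less than $m$ on this interval. As $h$ is orthogonal to that polynomial, the bound follows.
\end{proof}

Fix this $f$. The series $\sum\norm{u}_2^{-d}$ over $\Z^{d-1}\setminus\{0\}$ converges, so for a large enough constant integer $L$,
\begin{equation}\label{eq:tail}
\sum_{u\in L\Z^{d-1}\setminus\{0\}}|F_f(u)|\le\frac12 .
\end{equation}
Given an integer $K\ge1$, let $U=\{L,2L,\dots,KL\}^{d-1}$ and $N=|U|=K^{d-1}$. We encode $\sigma\in\{-1,1\}^U$ by
\[
f_\sigma(z,t)=\sum_{v\in U}\sigma_v\,f(z,t+\inner{v,z}).
\]
This function is supported in the box $R=[1,2]^{d-1}\times[-2dLK,2dLK]$, which has volume $O(K)$.

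\begin{lemma}\label{lem:encode}
(i) For all $\sigma$ and all $u\in U$, we have $|F_{f_\sigma}(u)-\sigma_u|\le1/2$. (ii) At least half of all $\sigma$ satisfy $\norm{f_\sigma}_1=O(K^{d/2})$.
\end{lemma}

\begin{proof}
Substituting $t'=t+\inner{v,z}$ in each summand gives $F_{f_\sigma}(u)=\sum_v\sigma_vF_f(u-v)$, so (i) follows from~\eqref{eq:tail}. For uniformly random $\sigma$ the cross terms of $f_\sigma^2$ have mean zero, so $\E\norm{f_\sigma}_2^2=N\norm{f}_2^2$. By the Cauchy--Schwarz inequality,
\[
\E\norm{f_\sigma}_1^2\le\operatorname{vol}(R)\cdot N\norm{f}_2^2=O(K^d).
\]
Markov's inequality gives (ii).
\end{proof}

It remains to turn the positive and negative parts of $f_\sigma$ into matrices.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=\lfloor c\,\eps^{-2/(d+2p)}\rfloor$ for a small constant $c>0$, and let $M$ be a power of two in $[1/\eps,2/\eps)$. Take $\sigma$ as in Lemma~\ref{lem:encode}(ii), and split $f_\sigma=f^+-f^-$ into its positive and negative parts. For $u\in U$, the function $y\mapsto|\inner{x_u,y}|^p$ is bounded by $O(K^p)$ on $R$ and is $O(K^p)$-Lipschitz there. In particular, $F_{f^\pm}(u)=O(K^{p+d/2})$.

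Cut $R$ into $O(KM^d)$ cubes of side $1/M$. For each cube $C$, put $\lfloor M^{d+1}\int_Cf^\pm\rfloor$ copies of one of its corners into a matrix $A^\pm$. Moving the mass to the corners changes a response by $O(K^{d/2}\cdot K^p/M)$. Rounding the masses changes it by $O(KM^d\cdot M^{-d-1}\cdot K^p)$, which is no larger since $d\ge2$. Thus
\[
M^{-d-1}\norm{A^\pm x_u}_p^p=F_{f^\pm}(u)\pm O(\eps K^{p+d/2})\qquad\text{for all }u\in U.
\]
Each matrix has $O(K^{d/2}M^{d+1})$ rows. Pad it with zero rows to $n=M^{d+2}$ rows. Its entries then have $O(\log n)$ bits.

Let $Q^\pm$ be sketches of $A^\pm$. If both are correct, Lemma~\ref{lem:encode}(i) shows that for every $u\in U$,
\begin{equation}\label{eq:decode}
\big|M^{-d-1}\big(Q^+(x_u)-Q^-(x_u)\big)-\sigma_u\big|\le\frac12+O(\eps K^{p+d/2})<1,
\end{equation}
provided that $c$ is small enough. So the two sketches determine $\sigma$.

Suppose that a sketch has $s$ bits and is correct with probability $\delta=\Omega(1)$, and build $Q^+$ and $Q^-$ with independent randomness. By averaging, some fixed choice of the randomness makes both correct for at least $\delta^22^{N-1}$ vectors $\sigma$. These vectors give distinct pairs of sketches, so $2^{2s}\ge\delta^22^{N-1}$. Hence $s=\Omega(K^{d-1})=\Omega\big(\eps^{-\frac{2(d-1)}{d+2p}}\big)$.
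\end{proof}

\begin{remark}
For even $p$ the argument fails at exactly one point: the function $h$ in Lemma~\ref{lem:peak} is zero.
\end{remark}

\section{$\ell_p$-Subspace Sketch Upper Bound}\label{sec:upper}

Let $p$ be a positive integer. We first treat additive error. Given points $y_1,\dots,y_n$ in the Euclidean unit ball and a probability vector $w$, we wish to approximate
\[
H_w(x)=\sum_iw_i\,|\inner{x,y_i}|^p
\]
within $O(\eps)$ on the boundary $\Sigma$ of the cube $[-1,1]^d$. For every probability vector $w$, this quantity is $O(1)$-Lipschitz in $x$ and in the points. So we may truncate the points to $O(\log(1/\eps))$ bits, and consider only queries in a fixed grid $X\subset\Sigma$ of spacing $\Theta(\eps)$. Put $\lambda=\ln|X|=\Theta(\log(1/\eps))$, and let $s_i(x)$ be the sign of $\inner{x,y_i}$.

\begin{lemma}\label{lem:classes}
Let $\mu$ be a probability distribution on the indices and let $K\ge1$ be an integer. In randomized polynomial time one can assign to each $x\in X$ a representative $\bar x\in X$, with $O(K^{d-1})$ representatives in all, so that the remainder
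\[
r_x(i)=|\inner{x,y_i}|^p-\big(s_i(\bar x)\inner{x,y_i}\big)^p
\]
satisfies $\max_i|r_x(i)|=O(K^{-p})$ and $\mu\{i:r_x(i)\ne0\}\le3\lambda/K$. The map $x\mapsto\bar x$ can be stored in $O(K^{d-1})$ words.
\end{lemma}

\begin{proof}
Sample $K$ indices independently from $\mu$. Assign each $x\in X$ to the first facet of the cube that contains it. Within a facet, classify $x$ by the signs of $\inner{x,y_i}$ for the sampled $i$, and by the signs of $x_j-a/K$ for $j\le d$ and integers $|a|\le K$. These are $O(K)$ affine functions on a space of dimension $d-1$, so there are $O(K^{d-1})$ classes. Pick one representative from each class. The sampled points and the representatives determine the map $x\mapsto\bar x$, and $\norm{x-\bar x}_\infty\le1/K$.

If $\mu\{i:s_i(x)\ne s_i(x')\}>3\lambda/K$, then $x$ and $x'$ share a class with probability at most $e^{-3\lambda}=|X|^{-3}$. So with probability at least $1-1/|X|$ no such pair shares a class. We check this and resample if necessary.

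Finally, $r_x(i)=0$ when $s_i(x)=s_i(\bar x)$. When the signs differ, $|\inner{x,y_i}|\le|\inner{x-\bar x,y_i}|=O(1/K)$, and so $|r_x(i)|=O(K^{-p})$.
\end{proof}

\paragraph{The Data Structure.}
Apply Lemma~\ref{lem:classes} with $\mu=w$ and $K=\lceil(\lambda/\eps)^{2/(d+2p)}\rceil$, and store the map $x\mapsto\bar x$. For each representative, store the $O(1)$ coefficients of the polynomial
\[
P_{\bar x}(x)=\sum_iw_i\big(s_i(\bar x)\inner{x,y_i}\big)^p
\]
to precision $\eps$. Also draw $N=K^{d-1}$ fresh independent indices $i_1,\dots,i_N$ from $w$ and store their points. The total size is $O(K^{d-1})=\tilde O\big(\eps^{-\frac{2(d-1)}{d+2p}}\big)$ words. On a query $x\in X$, return
\[
P_{\bar x}(x)+\frac1N\sum_{j=1}^Nr_x(i_j).
\]
Before the coefficients are rounded, this estimate has mean $H_w(x)$. Each $r_x(i_j)$ is $O(K^{-p})$ and has second moment $O(\lambda K^{-2p-1})$. By Bernstein's inequality with $t=2\lambda$, with probability at least $1-2/|X|$ the error at every $x\in X$ is
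\[
O\Big(\sqrt{\lambda^2K^{-2p-1}/N}+\lambda K^{-p}/N\Big)=O(\lambda K^{-p-d/2})=O(\eps),
\]
where we used $d-1\ge d/2$.

\paragraph{A Weighted Subset.}
The data structure above is all that the space bound needs. To get a subset of the points, we use the following lemma in place of the second sample.

\begin{lemma}\label{lem:project}
Let $V\subseteq\R^k$ be a subspace of dimension at least $0.9k$. Let $\xi$ be the point of the polytope $V\cap[-1,1]^k$ nearest to a standard Gaussian vector $g\in\R^k$. Then
\begin{itemize}
\item[(i)] $\Pr[|\inner{\xi,r}|>t\norm{r}_2]\le2e^{-t^2/2}$ for all $r\in\R^k$ and $t>0$;
\item[(ii)] with probability at least $1/40$, at least $k/40$ coordinates of $\xi$ equal $-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The nearest-point map onto a symmetric convex set is odd and $1$-Lipschitz. So $\E\xi=0$, and (i) is Gaussian concentration.

Let $S$ be the number of coordinates of $\xi$ equal to $\pm1$. The face $\Gamma$ that contains $\xi$ in its relative interior has dimension at least $\dim V-S$. The vectors $g$ that lead to a given face $\Gamma$ form a convex set, on which $g\mapsto\xi$ is the orthogonal projection onto the affine hull of $\Gamma$. Hence $\sum_i\partial_i\xi_i=\dim\Gamma$ almost everywhere. Integrating by parts,
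\[
0.9k-\E S\le\E\sum_i\partial_i\xi_i=\E\inner{g,\xi}\le\E\norm{g}_1=\sqrt{2/\pi}\,k<0.8k .
\]
By symmetry, the number of coordinates equal to $-1$ has mean $\E S/2\ge k/20$. This number never exceeds $k$, which gives (ii).
\end{proof}

Suppose that $w$ is supported on $k>(\lambda/\eps)^{\frac{2(d-1)}{d+2p}}$ points, and discard the others. Apply Lemma~\ref{lem:classes} with $\mu$ uniform on these points and $K=\lfloor ck^{1/(d-1)}\rfloor$. Then $\norm{r_x}_2=O(K^{-p}\sqrt{k\lambda/K})$ for all $x\in X$. Put $b_i=\min\{w_i,80/k\}$ and consider the new weights
\[
w_i'=w_i+b_i\xi_i .
\]
Let $V$ consist of those $\xi$ for which this update changes neither the total weight nor any polynomial $P_{\bar x}$. These are $O(K^{d-1})$ homogeneous linear equations, so $\dim V\ge0.9k$ for a small enough constant $c$.

Draw $\xi$ as in Lemma~\ref{lem:project}. Then $w'$ is a probability vector. At most $k/80$ indices have $b_i\neq w_i$, so in the event of part (ii) at least $k/80$ weights become zero. By part (i) and a union bound, with probability at least $79/80$ every $x\in X$ satisfies
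\[
|H_{w'}(x)-H_w(x)|=\Big|\sum_ib_i\xi_ir_x(i)\Big|=O\Big(\frac{\sqrt\lambda}{k}\norm{r_x}_2\Big)=O\big(\lambda k^{-\frac{d+2p}{2(d-1)}}\big).
\]
Both events hold with probability at least $1/80$, and we redraw until they do.

Repeat this step until at most $(\lambda/\eps)^{\frac{2(d-1)}{d+2p}}$ points remain. As $k$ shrinks by a constant factor each time, there are $O(\log n)$ steps, and the errors are dominated by a geometric series with sum $O(\eps)$. Finding $\xi$ is a convex quadratic program. Inverse-polynomial accuracy is enough, because weights below $\eps/n$ can be dropped at a total cost of $O(\eps)$.

\paragraph{From Additive to Relative Error.} The last step is the usual change of basis, as in~\cite{LLW23}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $A$ has no zero rows. We may also assume that it has rank $d$, since the exponent increases with $d$ and rank at most one is trivial. Take $T$ with $\norm{ATx}_p=\Theta(\norm{x}_2)$. The nonzero singular values of $A$ lie between $1/\poly(n)$ and $\poly(n)$, so $T$ can be rounded to fit in $O(1)$ words.

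Let $a_i$ be the rows of $AT$ and put
\[
W=\sum_i\norm{a_i}_2^p=\Theta\Big(\sum_{j=1}^d\norm{ATe_j}_p^p\Big)=\Theta(1),\qquad y_i=\frac{a_i}{\norm{a_i}_2},\qquad w_i=\frac{\norm{a_i}_2^p}{W}.
\]
Then $H_w(x)=\norm{ATx}_p^p/W=\Theta(1)$ on $\Sigma$. An additive error of $O(\eps)$ on $\Sigma$ is therefore a relative error of $O(\eps)$, and by homogeneity this extends to all of $\R^d$. After rescaling $\eps$, either construction gives the required sketch. In the second one, if $w'$ is the final probability vector, row $i$ of $A$ receives weight $Ww_i'/\norm{a_i}_2^p$.
\end{proof}

\begin{remark}\label{rem:logs}
Our hidden factor is $\log^{\frac{2(d-1)}{d+2p}}(1/\eps)$, the square of the one in~\cite{LLW23}. The difference is due to the $\lambda$ in Lemma~\ref{lem:classes}, and one more citation removes it. Define the distance between two queries as $\norm{x-x'}_\infty$ plus the fraction of indices with $s_i(x)\ne s_i(x')$. By~\cite[Lemma~6]{Mat96}, a maximal $1/K$-separated subset of $X$ has $O(K^{d-1})$ elements. Using these as representatives in the subset construction replaces $\lambda$ by $\sqrt\lambda$ in the error of each step.
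\end{remark}

\section{Affine Sketches and Point Estimation for SVMs}\label{sec:svm}

An affine $\ell_p$-subspace sketch of $a_1,\dots,a_n\in\R^d$ approximates $\sum_i|\beta+\inner{\theta,a_i}|^p$ within a factor $1\pm\eps$, for all $(\beta,\theta)\in\R\times\R^d$. SVM point estimation includes the task of approximating $\frac1n\sum_i\max\{0,\beta+\inner{\theta,a_i}\}$ within an additive $\eps$, where the points and the queries have norm $O(1)$~\cite{ABL20}. In~\cite{LLW23}, the lower bounds for these problems need a weighted version of the spherical harmonic argument. Here it is enough that our rows have first coordinate in $[1,2]$.

\begin{corollary}[\cite{LLW23}]
For $p\in[1,\infty)\setminus2\Z$, an affine $\ell_p$-subspace sketch in dimension $d$ needs $\Omega\big(\eps^{-\frac{2d}{d+2p+1}}\big)$ bits. SVM point estimation in dimension $d$ needs $\Omega\big(\eps^{-\frac{2d}{d+3}}\big)$ bits.
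\end{corollary}

\begin{proof}
Run the construction of Section~\ref{sec:lower} in dimension $D=d+1$. Before rounding, move the mass of $f^\pm$ at $y=(z,t)$ to $y/z_1$ and multiply it by $z_1^p$. This preserves every response, and it changes the total mass and the side lengths of the enclosing box by at most constant factors. Rounding the other $d$ coordinates and the masses as before gives rows of the form $(1,a_i)$. In place of padding, we give the decoder the two row counts, which take $O(\log(1/\eps))$ bits. Each $x_u$ is now an affine query, so~\eqref{eq:decode} and the counting argument give the first bound.

For the second bound take $p=1$, and obtain $a_i'$ by dividing the last coordinate of $a_i$ by $K$. Then $\inner{x_u,(1,a_i)}=K(\beta+\inner{\theta,a_i'})$ with $(\beta,\theta)=(u/K,1)$, and both $a_i'$ and $(\beta,\theta)$ have norm $O(1)$. Since $|t|=\max\{0,t\}+\max\{0,-t\}$, two SVM queries give the average of $|\beta+\inner{\theta,a_i'}|$ within $2\eps$. Multiplying by $K$ and by the total mass $O(K^{D/2})$ gives the response within $O(\eps K^{1+D/2})$. This is the error allowed in~\eqref{eq:decode}, so $\Omega(K^{D-1})=\Omega\big(\eps^{-\frac{2d}{d+3}}\big)$ bits are needed.
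\end{proof}

\end{document}
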